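\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amssymb,mathtools}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand\eps{\varepsilon}
\newcommand\E{\mathbb{E}}

\begin{document}

\title{Splitting a factorial by fractional factorizations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $t(N)$ be the largest possible value of the smallest factor when $N!$ is written as a product of $N$ natural numbers. Alexeev, Conway, Rosenfeld, Sutherland, Tao, Uhr and Ventullo showed that $t(N)/N = 1/e - c_0/\log N + O(\log^{-1-c} N)$ for some $c>0$. We give a short proof whose only deep input is the prime number theorem. It yields the stronger statement
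$$ \frac{t(N)}{N} = \frac1e - \frac{c_0}{\log N} - \frac{c_1+o(1)}{\log^2 N}, $$
which confirms their conjecture on the next term, with a corrected constant $c_1 = 0.5036\dots$. We also prove by hand that $t(N) \geq N/3$ for all $N \geq 10^{14}$, the point up to which this bound has been verified directly by computer.
\end{abstract}

\maketitle

\section{Introduction}

Following \cite{seven}, call a finite multiset of natural numbers a \emph{subfactorization} of $R$ if its product divides $R$, and a \emph{factorization} if its product equals $R$. Call it \emph{$t$-admissible} if none of its elements is below $t$. We study the largest number $t(N)$ such that $N!$ has a $t(N)$-admissible factorization with $N$ elements.

\begin{example}\label{five}
Since $5! = 2 \times 2 \times 2 \times 3 \times 5$ and $3^5 > 5!$, we have $t(5)=2$.
\end{example}

For real $t>1$, write $M(N,t)$ for the largest size of a $t$-admissible subfactorization of $N!$. Unwanted elements and unused primes can always be absorbed into one factor, so
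\begin{equation}\label{equiv}
t(N) \geq t \iff M(N,t) \geq N.
\end{equation}

From $t(N)^N \leq N!$ one gets $t(N)/N \leq 1/e+o(1)$. Erd\H{o}s, Selfridge and Straus announced a matching lower bound (see \cite[p.~75]{erdos-graham}), but their argument did not survive. Guy and Selfridge \cite{guy-selfridge} determined $t(N)$ for $N \leq 79$ and conjectured explicit bounds comparing $t(N)$ with $N/e$, $2N/7$ and $N/3$. Tao \cite{tao} proved that $1/e - t(N)/N \asymp 1/\log N$. Alexeev, Conway, Rosenfeld, Sutherland, Tao, Uhr and Ventullo \cite[Theorem 1.3]{seven} then settled the explicit conjectures with computer assistance, and proved that
\begin{equation}\label{old}
\frac{t(N)}{N} = \frac1e - \frac{c_0}{\log N} + O\left(\frac{1}{\log^{1+c} N}\right)
\end{equation}
for some $c>0$. The hard part of their paper is the lower bound in \eqref{old}, together with the bound $t(N) \geq N/3$ beyond the range of direct computation. Both come from a procedure that repairs an approximate factorization using the primes $2$ and $3$, and whose analysis tracks fifteen error terms; for \eqref{old}, Baker's theorem is needed as well. Our purpose is to replace this machinery \cite[Sections 7--11, Appendices A and B]{seven} with two short arguments.

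To define the constants, put
\begin{equation}\label{g-def}
g(z) \coloneqq \log\left(z \lceil 1/z \rceil\right), \qquad f_\alpha(x) \coloneqq \lfloor 1/x \rfloor\, g(\alpha x)
\end{equation}
for $z,x,\alpha>0$, so that $0 \leq g(z) \leq z$ and $0 \leq f_\alpha(x) \leq \alpha$. Let
$$ c_0 \coloneqq \frac1e \int_0^1 f_e(x)\, dx, \qquad c_1' \coloneqq \frac1e \int_0^1 f_e(x) \log\frac1x\, dx, \qquad c_1'' \coloneqq \sum_{k=1}^\infty \frac{g(e/k)}{k}. $$
The values $c_0 = 0.304419\dots$, $c_1' = 0.37020\dots$, $c_1'' = 1.679578\dots$ are computed in \cite[Appendix C]{seven}; they play no role in our proofs.

\begin{theorem}[Main theorem]\label{main}\
\begin{itemize}
\item[(a)] With $c_1 \coloneqq c_1' + c_0 c_1'' - \frac32 e c_0^2 = 0.5036\dots$, one has
$$ \frac{t(N)}{N} = \frac1e - \frac{c_0}{\log N} - \frac{c_1+o(1)}{\log^2 N} $$
as $N \to \infty$. In particular, \eqref{old} holds with $c=1$.
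\item[(b)] One has $t(N) < N/e$ unless $N \in \{1,2,4,5\}$.
\item[(c)] One has $t(N) \geq N/3$ for every $N \geq 10^{14}$.
\end{itemize}
\end{theorem}

Of the five parts of \cite[Theorem 1.3]{seven}, this recovers the asymptotic (iv) and the upper bound (i) in full. It gives the inequalities $t(N) \geq \lfloor 2N/7 \rfloor$ and $t(N) \geq N/3$ of parts (ii) and (iii) for $N \geq 10^{14}$. We do \emph{not} reprove the remaining assertions: the range $N<10^{14}$ of (ii) and (iii), including the threshold $43632$, and the statements in (ii) and (v) about rearranging only a prescribed set of primes. These rest on computer-generated certificates \cite[Sections 3, 4, 6]{seven}, which are independent of the machinery replaced here.

\begin{remark}[Two corrections]
The exception $N=5$ is missing from \cite[Theorem 1.3(i)]{seven}; it is needed by Example \ref{five}. Also, the upper bound in (a) is stated in \cite[Proposition 5.2]{seven}, and the lower bound is conjectured there, with $c_1 + ec_0^2 = 0.7555\dots$ in place of $c_1$. The discrepancy comes from the expansion of $\log N! - N \log t$ in the proof of that proposition, where the term $\frac12 e^2 c_0^2$ should carry a plus sign. The data in \cite[Table 3]{seven} are consistent with the smaller constant: $(1/e - c_0/\log N - t(N)/N) \log^2 N$ falls from about $0.64$ at $N=10^6$ to about $0.59$ at $N = 9 \times 10^8$.
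\end{remark}

Part (a) is a consequence of the following formula.

\begin{theorem}[Counting factors]\label{count}
Fix $A \geq 3$. For large $N$ and all $N/3 \leq t \leq N/2$,
$$ M(N,t) \log t = \log N! - \sum_{p \leq N} f_{N/t}(p/N) + O_A\left(\frac{N}{\log^A N}\right). $$
\end{theorem}

The paper is arranged as follows.
\begin{itemize}
\item Section \ref{upper-sec} contains the upper bound in Theorem \ref{count}, and Theorem \ref{main}(b).
\item Section \ref{frac-sec} proves the lower bound in Theorem \ref{count} by constructing a \emph{fractional factorization}. This is the main new step.
\item Section \ref{asym-sec} evaluates the sum over primes and deduces Theorem \ref{main}(a).
\item Section \ref{third-sec}, which is independent of Sections \ref{upper-sec}--\ref{asym-sec}, proves Theorem \ref{main}(c).
\end{itemize}

The idea of Section \ref{frac-sec} is to treat all primes alike, apart from the very largest. For each such prime $p$ we take a power $p^a$ somewhat below $t$, and multiply it by two random primes chosen so that the product only just exceeds $t$. Even if the entire supply of every $p$ were used in this way, the random primes would consume less than $99\%$ of the supply of any prime. A geometric series then gives non-negative real multiplicities that use up every prime exactly. There is thus nothing to repair, and we simply round the multiplicities down.

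Several ingredients are borrowed. The upper bound argument, and the use of the factors $p\lceil t/p \rceil$ for large $p$, come from \cite{tao, seven}. Real multiplicities are rounded down in the numerical work of \cite[Section 4]{seven}, and the way we bound the rounding loss is standard in bin packing \cite{kk}. Our weights on pairs of primes are those of Selberg's symmetry formula. Section \ref{third-sec} is a pared-down form of the approximate factorization method of \cite{tao, seven}; like \cite{tao} and the $3/16$ bound of \cite{guy-selfridge}, it keeps only the prime $2$ in reserve.

\section{Notation and basic estimates}

The letters $p,q$ denote primes, $\nu_p$ is the $p$-adic valuation, $\theta(x) \coloneqq \sum_{p \leq x} \log p$, and $\log^+ x \coloneqq \max(\log x, 0)$.

Except in the proofs of Theorem \ref{main}(b) and (c), we fix $A \geq 3$, take $N$ large and $N/3 \leq t \leq N/2$, and set
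$$ K \coloneqq \left\lceil \exp(\log^{1/3} N) \right\rceil, \qquad y \coloneqq \frac{t}{K}, \qquad \sigma \coloneqq \frac{1}{\log^A N}. $$
Asymptotic notation refers to $N \to \infty$; it may depend on $A$, but is uniform in everything else. A prime is \emph{large} if it exceeds $y$. Since $y > \sqrt N$, a large prime has $\nu_p(N!) = \lfloor N/p \rfloor$. We write
\begin{equation}\label{W-def}
W \coloneqq \sum_{p>y} \nu_p(N!)\, g(p/t) = \sum_{y < p \leq N} f_{N/t}(p/N).
\end{equation}
This differs from the sum in Theorem \ref{count} by at most $3y = O(\sigma N)$.

We use Legendre's formula in the form
\begin{equation}\label{legendre}
\frac{N}{p-1} - O(\log N) \leq \nu_p(N!) = \sum_{j \geq 1} \left\lfloor \frac{N}{p^j} \right\rfloor \leq \frac{N}{p-1},
\end{equation}
Mertens' estimates
\begin{equation}\label{mertens}
\sum_{p \leq x} \frac{\log p}{p} = \log x + O(1), \qquad \sum_{p \leq x} \frac{\log p}{p-1} = \log x + O(1) \qquad (x \geq 1),
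\end{equation}
and the prime number theorem with its classical error term: for an absolute constant $c>0$,
\begin{equation}\label{pnt}
\theta(x) = x + O\left(x \exp(-c\sqrt{\log x})\right) \qquad (x \geq 2).
\end{equation}

\section{Upper bounds}\label{upper-sec}

The least multiple of $p$ that reaches $t$ is $p \lceil t/p \rceil = t e^{g(p/t)}$. Each large prime therefore forces some waste, as observed in \cite{tao} and \cite[Lemma 5.1]{seven}.

\begin{lemma}[Waste at large primes]\label{upper}
One has $M(N,t) \log t \leq \log N! - W$.
\end{lemma}

\begin{proof}
We claim that every integer $n \geq t$ satisfies
$$ \sum_{p>y} \nu_p(n)\, g(p/t) \leq \log \frac{n}{t}. $$
This is clear if $n$ has at most one large prime factor, counted with multiplicity. Otherwise, note that $\lceil t/p \rceil \leq K$, and hence $g(p/t) \leq \log(p/y)$, for each large $p$. The sum is then at most $\log(n/y^2) \leq \log(n/t)$.

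Now enlarge one element of an optimal subfactorization to make it a factorization of $N!$, and sum the claim over all its elements.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(b)]
For $N \leq 79$ the claim can be read off from the values of $t(N)$ in \cite{guy-selfridge} (also listed in OEIS A034258). Let $N \geq 80$, and suppose that $N!$ is a product of $N$ factors, each at least $N/e$. Take any set $P$ of primes in $[N/e,N]$, and assign each of them to a factor that it divides. A factor is at least $N/e$ times the product of $ep/N$ over the primes assigned to it. Since $N! \leq e\sqrt N (N/e)^N$, we obtain
\begin{equation}\label{test}
\sum_{p \in P} \log \frac{ep}{N} \leq 1 + \frac12 \log N.
\end{equation}

For $80 \leq N \leq 112$, use the eight primes from $47$ to $79$; the left side exceeds $3.38$ and the right side is below $3.36$. For $113 \leq N \leq 180$, use the eleven primes from $71$ to $113$; the left side exceeds $3.62$ and the right side is below $3.60$.

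For $N \geq 181$, use the primes in $(N/2,N]$. By \cite[Corollary 3]{rs}, one has $\pi(2x)-\pi(x) > 3x/(5\log x)$ for $x \geq 20.5$. So the left side of \eqref{test} exceeds $0.092 N/\log(N/2)$. The ratio of this to the right side is increasing in $N$, and is greater than $1$ at $N=181$. In all cases \eqref{test} fails.
\end{proof}

\section{Fractional factorizations}\label{frac-sec}

We first set the large primes aside, at exactly the waste that Lemma \ref{upper} charges for them. Define
$$ R \coloneqq N! \Big/ \prod_{y < p \leq N} \left(p \lceil t/p \rceil\right)^{\lfloor N/p \rfloor}. $$

\begin{lemma}[Removing the large primes]\label{remove}
The number $R$ is an integer with no large prime factor, and
\begin{equation}\label{supply}
0.999\, \frac{N}{q-1} \leq \nu_q(R) \leq \frac{N}{q-1} \qquad (q \leq y).
\end{equation}
\end{lemma}

\begin{proof}
The cofactors $m = \lceil t/p \rceil$ are at most $K \leq y$, so $\nu_q(R)=0$ for large $q$. A given $m$ with $2 \leq m \leq K$ arises from the primes in $[t/m, t/(m-1))$. By \eqref{pnt} and the choice of $K$, there are $O(N/(m^2 \log N))$ of these, and each has $\lfloor N/p \rfloor \leq 3m$. Hence the exponent of $q$ in the product of all the cofactors is
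$$ \ll \frac{N}{\log N} \sum_{m \leq K} \frac{\nu_q(m)}{m} \ll \frac{N}{\log N} \sum_{j \geq 1} \frac{\log K}{q^j} = o\left(\frac{N}{q-1}\right). $$
For $q \leq y$ we have $N/q \geq K$, so the error $O(\log N)$ in \eqref{legendre} is also $o(N/(q-1))$. This gives \eqref{supply}.
\end{proof}

The rest of $N!$ can be split with almost no waste.

\begin{proposition}[Splitting the remainder]\label{pack}
The number $R$ has a $t$-admissible subfactorization of size at least
$$ \frac{\log R}{\log t + \sigma} - \pi(y). $$
\end{proposition}

For $p \leq y$, let $p^{a_p}$ be the largest power of $p$ not exceeding $y$, and let $x_p \coloneqq t/p^{a_p}$ be the gap left to fill. Since $\sqrt y < p^{a_p} \leq y$, we have $K \leq x_p \leq K \sqrt y \leq y$. The next lemma fills such gaps, and the one after it bounds the total demand that this places on a prime $q$.

\begin{lemma}[Filling a gap]\label{fill}
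For each $x \geq K$ there is a random integer $F_x \in [x,(1+\sigma)x]$, with no prime factor above $x$, such that for all $q$,
$$ \E\, \nu_q(F_x) \leq 2.01\, \frac{\log q}{q \log x}. $$
\end{lemma}

\begin{proof}
Put $\eta \coloneqq 10^{-3}$. Consider the ordered pairs of primes $q_1,q_2 \geq x^\eta$ with $x \leq q_1q_2 \leq (1+\sigma)x$, and give each the weight $\log q_1 \log q_2$. In any such pair, $x/q_1 \geq x^\eta/2 \geq K^\eta/2$. In particular $q_1 \leq x$, and the relative error in \eqref{pnt} at $x/q_1$ is $o(\sigma)$. So the pairs with $q_1=q$ have total weight at most
$$ (1+o(1))\, \sigma x\, \frac{\log q}{q}, $$
with asymptotic equality when $x^\eta \leq q \leq x^{1-\eta}$. By \eqref{mertens}, the total weight of all pairs is at least $(1-2\eta+o(1)) \sigma x \log x$.

Choose a pair with probability proportional to its weight, and set $F_x \coloneqq q_1q_2$. The claim follows from the symmetry between $q_1$ and $q_2$, since $2/(1-2\eta) < 2.01$.
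\end{proof}

\begin{lemma}[Total demand]\label{demand}
For every $q \leq y$,
$$ \sum_{p \leq y:\ x_p \geq q} \frac{\log q}{(p-1)\, a_p \log x_p} \leq 0.49. $$
\end{lemma}

\begin{proof}
Write $q = t^v$ and $p = t^{u_p}$, so that $x_p = t^{1-a_pu_p}$. The summand equals
$$ \frac{u_p}{p-1}\, h_{a_p}(u_p), \qquad \text{where } h_a(u) \coloneqq \frac{v}{au(1-au)}. $$
Every term of the sum has $a_pu_p \geq 1/3$ and $1-a_pu_p \geq v$, and hence $h_{a_p}(u_p) \leq 3$. By \eqref{mertens}, uniformly over intervals $J \subset [0,1]$,
\begin{equation}\label{uniform}
\sum_{p:\ u_p \in J} \frac{u_p}{p-1} = |J| + o(1).
\end{equation}
The primes with $a_p > 3000$ have $u_p \leq 1/3000$, so they contribute at most $0.001+o(1)$.

Now fix $a \leq 3000$. The terms with $a_p=a$ have $\frac{1-o(1)}{a+1} \leq u_p \leq \frac{1-v}{a}$, and those with $u_p < \frac1{a+1}$ contribute $o(1)$. On the (possibly empty) interval $J_a \coloneqq [\frac{1}{a+1}, \frac{1-v}{a}]$ the function $h_a$ is increasing and at most $2$. By \eqref{uniform} and partial summation, the remaining terms contribute at most
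$$ \int_{J_a} h_a(u)\, du + o(1) = \frac{v}{a} \log^+ \frac{X}{a} + o(1), \qquad \text{where } X \coloneqq \frac{1-v}{v}. $$
Finally, apply the tangent line bounds $\log^+ X \leq 0.39 + X/4$ for $a=1$ and $\log^+(X/a) \leq X/(ea)$ for $a \geq 2$. As $vX = 1-v$, they give
$$ \sum_{a \geq 1} \frac va \log^+ \frac Xa \leq 0.39\, v + \left(\frac14 + \frac{\pi^2/6-1}{e}\right)(1-v) \leq 0.488. $$
The whole sum is therefore at most $0.489+o(1)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pack}]
Index vectors and matrices by the primes up to $y$, and put
$$ r_p \coloneqq \nu_p(R), \qquad T_{qp} \coloneqq \frac{\E\, \nu_q(F_{x_p})}{a_p} \geq 0. $$
By \eqref{supply} and Lemmas \ref{fill} and \ref{demand},
$$ (Tr)_q \leq 2.01 \times 0.49\, \frac{N}{q} \leq 0.99\, r_q. $$
Hence the series $\xi \coloneqq \sum_{k \geq 0} T^{2k}(r-Tr)$ converges to a non-negative vector, and $\xi + T\xi = r$.

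Use the random factor $p^{a_p}F_{x_p}$ with multiplicity $\xi_p/a_p$; that is, set
$$ \lambda_n \coloneqq \sum_{p \leq y} \frac{\xi_p}{a_p}\, \mathbb{P}\left(p^{a_p} F_{x_p} = n\right). $$
These non-negative weights are supported on integers in $[t,(1+\sigma)t]$ with no large prime factor, and
\begin{equation}\label{exact}
\sum_n \lambda_n \nu_q(n) = \xi_q + (T\xi)_q = \nu_q(R) \qquad (q \leq y).
\end{equation}

This is a system of $\pi(y)$ linear equations in the $\lambda_n$. By Carath\'eodory's theorem for cones, it has a non-negative solution $\lambda'$ supported on at most $\pi(y)$ of the same integers. Multiplying the equations by $\log q$ and summing, we get
$$ \log R = \sum_n \lambda'_n \log n \leq (\log t + \sigma) \sum_n \lambda'_n. $$
Taking $\lfloor \lambda'_n \rfloor$ copies of each $n$ gives a $t$-admissible subfactorization of $R$ of size at least $\sum_n \lambda'_n - \pi(y)$.
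\end{proof}

\begin{proof}[Proof of Theorem \ref{count}]
Let $B$ be the number of factors $p\lceil t/p \rceil$ removed in forming $R$. By \eqref{W-def}, $\log R = \log N! - B \log t - W$. Adjoining these $B$ factors to those of Proposition \ref{pack} gives
$$ M(N,t) \log t \geq B \log t + \log R - \frac{\sigma \log R}{\log t} - y \log t = \log N! - W - O(\sigma N). $$
Together with Lemma \ref{upper}, this proves the theorem.
\end{proof}

\section{The asymptotic expansion}\label{asym-sec}

We now deduce Theorem \ref{main}(a). Take $A=3$, write $L \coloneqq \log N$ and $\alpha \coloneqq N/t \in [2,3]$, and define
$$ \Phi_0(\alpha) \coloneqq \int_0^1 f_\alpha(x)\, dx, \qquad \Phi_1(\alpha) \coloneqq \int_0^1 f_\alpha(x) \log \frac1x\, dx. $$
On $[y/N,1]$ the function $f_\alpha$ is bounded and has $O(K)$ monotone pieces. By \eqref{pnt} and partial summation,
$$ \frac{W}{N} = \int_{y/N}^1 \frac{f_\alpha(x)}{L + \log x}\, dx + O(L^{-3}) = \frac{\Phi_0(\alpha)}{L} + \frac{\Phi_1(\alpha)}{L^2} + O(L^{-3}). $$
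Theorem \ref{count} and Stirling's formula therefore give
\begin{equation}\label{sign}
\frac{\log t}{N} \left(M(N,t) - N\right) = \log \alpha - 1 - \frac{\Phi_0(\alpha)}{L} - \frac{\Phi_1(\alpha)}{L^2} + O(L^{-3}).
\end{equation}

By dominated convergence, $\Phi_1(\alpha) \to ec_1'$ as $\alpha \to e$. For $\Phi_0$, we write $\lfloor 1/x \rfloor$ as the number of $k \geq 1$ with $x \leq 1/k$, and find
$$ \alpha\, \Phi_0(\alpha) = \sum_{k \geq 1} \int_0^{\alpha/k} g(z)\, dz. $$
The $k$-th term has Lipschitz constant at most $3/k^2$ on $[2,3]$. It has derivative $g(e/k)/k$ at $\alpha=e$, because $g$ is continuous at irrational points. So the sum has derivative $c_1''$ there. Since $\Phi_0(e) = ec_0$, it follows that
$$ \Phi_0(e^{1+\delta}) = ec_0 + (c_1'' - ec_0)\delta + o(\delta) \qquad (\delta \to 0). $$

Fix a real number $b$, and take $\log \alpha = 1 + ec_0/L + b/L^2$. The right side of \eqref{sign} becomes $(b-b_0+o(1))/L^2$, where
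$$ b_0 \coloneqq ec_1' + ec_0(c_1'' - ec_0). $$
By \eqref{equiv}, for large $N$ we have $t(N) \geq N/\alpha$ if $b>b_0$, and $t(N) < N/\alpha$ if $b<b_0$. Consequently
$$ \frac{t(N)}{N} = \exp\left(-1 - \frac{ec_0}{L} - \frac{b_0+o(1)}{L^2}\right) = \frac1e - \frac{c_0}{L} - \frac{b_0/e - ec_0^2/2 + o(1)}{L^2}. $$
As $b_0/e - ec_0^2/2 = c_1$, Theorem \ref{main}(a) follows. \qed

\section{The Guy--Selfridge bound}\label{third-sec}

It remains to prove Theorem \ref{main}(c). In this section
$$ N \geq 10^{14}, \qquad t \coloneqq N/3, \qquad y \coloneqq t/2001, \qquad \eps \coloneqq 2 \times 10^{-5}. $$
The letter $m$ always denotes an odd number, and $\ell_m \coloneqq \log(t/m)$. Thus $\ell_1 > 31.13$, $\ell_3 > 30.03$, $\ell_{21} > 28$, $\ell_{2021} > 23.5$, and $t/2021 > 10^{10}$.

Dusart \cite[Theorem 4.2, Corollary 5.2]{dusart} proved that $|\theta(x)-x| < 0.01x/\log^2 x$ for $x \geq 7713133853$, and that $\pi(x) \leq \frac{x}{\log x}(1+\frac{1.2762}{\log x})$ for $x>1$. For $x \geq 10^{10}$ and $1 \leq \rho \leq 2$, these bounds and partial summation give
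\begin{equation}\label{explicit}
|\theta(x)-x| \leq \eps x, \qquad \pi(x) \leq \frac{1.06\,x}{\log x}, \qquad \sum_{x<p \leq \rho x} \frac{\log p}{p} \leq \log \rho + 3\eps.
\end{equation}

Define the \emph{cost} of a natural number $n$ to be $\log(2^j n/t)$, where $j \geq 0$ is least with $2^j n \geq t$. Any $n \leq 2t$ costs at most $\log 2$, and passing from $n$ to a divisor raises the cost by at most $\log 2$.

\begin{lemma}[Restoring the powers of two]\label{two}
Suppose that the odd part of $N!$ is the product of a list of $N'$ numbers of total cost at most $0.098N$, where $N \leq N' \leq N+1200$. Then $t(N) \geq N/3$.
\end{lemma}

\begin{proof}
Double each entry until it reaches $t$. Since $\log(3/e) > 0.0986$, the logarithm of the resulting product is at most
$$ (N+1200)\log t + 0.098N \leq N \log(N/e) \leq \log N!. $$
This product has the same odd part as $N!$ and is no larger, so it divides $N!$. Now apply \eqref{equiv}.
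\end{proof}

\subsection{Constructing the list}

Start with $600$ copies of each odd integer in $(t,1.01t]$, together with $600$ ones. For odd $d$, the number of odd multiples of $d$ in this interval is the floor or the ceiling of $N/(600d)$. So the list has between $N$ and $N+1200$ entries. Moreover, for odd $d>1$, the number of entries divisible by $d$ is within $600$ of $\lfloor N/d \rfloor$. There are at most $2\sqrt N$ prime powers $p^j \leq N$ with $j \geq 2$, so the product $Q$ of the list satisfies
\begin{equation}\label{small}
\sum_{2<p \leq y} |\nu_p(Q) - \nu_p(N!)| \leq 600\left(\pi(y) + 2\sqrt N\right) \leq \frac{0.11N}{\log y}.
\end{equation}

Put $\rho_3 \coloneqq 2$, and $\rho_m \coloneqq m/(m-2)$ for $m \geq 5$. Sort the prime factors of $N!$ above $y$, with multiplicity, into classes: $P_1$ contains those above $2t/3$, and $P_m$ contains those in $(t/m, \rho_m t/m]$ for $3 \leq m \leq 2001$. We alter the list in four steps.
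\begin{itemize}
\item[Step 1:] Replace each entry of the form $mp$, with $p>y$, by $m$. Call the new entry an \emph{$m$-slot}; here $m \leq 2021$. To \emph{fill} a slot is to multiply it by one prime.
\item[Step 2:] For $3 \leq m \leq 2001$, fill $m$-slots with members of $P_m$ until the slots or the primes run out.
\item[Step 3:] Fill $1$-slots with the members of $P_1$, the primes left over from Step 2, and the missing copies of each odd $p \leq y$ with $\nu_p(Q) < \nu_p(N!)$.
\item[Step 4:] For each odd $p \leq y$ with $\nu_p(Q) > \nu_p(N!)$, divide the extra copies of $p$ out of any entries containing them.
\end{itemize}
Provided there are enough $1$-slots for Step 3, the product of the final list is the odd part of $N!$.

\subsection{Counting slots}

The number of $m$-slots is $s_m \coloneqq 600(\pi(1.01t/m) - \pi(t/m))$ for $m \leq 2001$, and is at most $s_m$ for $2003 \leq m \leq 2021$. By \eqref{explicit},
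\begin{equation}\label{slots}
\frac{1.99N}{m \ell_m} \leq s_m \leq \frac{2.01N}{m \ell_m} \qquad (m \leq 2021).
\end{equation}
Also by \eqref{explicit}, $|P_m| \leq (\log \rho_m + 3\eps)N/\ell_m$ for $m \geq 3$, and
$$ |P_1| \log \frac{2t}{3} \leq \sum_{j=1}^4 \left(\theta(N/j) - \theta(2N/9)\right) \leq 1.2N. $$
Since $\log \rho_m > 2/m$, the number of primes left over from Step 2 is at most
$$ \frac{N}{\log y} \sum_{3 \leq m \leq 2001} \left(\log \rho_m - \frac{1.99}{m} + 3\eps\right) \leq \frac{(\log 1334 - 1.99 \times 3.43 + 0.06)N}{\log y} \leq \frac{0.44N}{\log y}. $$
We have $\ell_1/\log(2t/3) < 1.02$ and $\ell_1/\log y < 1.33$. With \eqref{small}, the number of primes to be placed in Step 3 is therefore at most
$$ (1.2 \times 1.02 + 0.55 \times 1.33)\frac{N}{\ell_1} < \frac{1.99N}{\ell_1} \leq s_1, $$
so that step can be carried out.

Next we count the slots with $m \geq 5$ that stay unfilled. For $5 \leq m \leq 2001$, each prime in $(t/m,t/(m-2)]$ divides $N!$ at least $3(m-2)$ times. Hence \eqref{explicit} gives
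$$ |P_m| \geq \frac{N}{\ell_{m-2}} \left(\frac2m - 2\eps\right) \geq \frac{N}{\ell_m} \left(\frac2m - 2\eps - \frac{2 \log \rho_m}{23.5\, m}\right). $$
We also have $\sum_{5 \leq m \leq 2001} 1/m < 3.11$, and the telescoping bound
\begin{equation}\label{tele}
\frac{\log \rho_m}{m} \leq \frac1{m-2} - \frac1m \qquad (m \geq 5).
\end{equation}
Comparing with \eqref{slots}, and including the ten values of $m$ above $2001$, we find that the number of unfilled slots with $m \geq 5$ is at most
\begin{equation}\label{empty}
\frac{N}{23.5} \left(0.01 \times 3.11 + 2000\eps + \frac{2}{3 \times 23.5} + \frac{10 \times 2.01}{2003}\right) \leq \frac{0.11N}{23.5}.
\end{equation}

\subsection{Adding up the costs}

There are four contributions. The first three are measured before Step 4.
\begin{itemize}
\item The $j$-th odd integer above $t$ costs at most $2j/t$, and only $j \leq N/600+1$ occur. So the entries that are not slots, including the $600$ initial ones, cost at most $0.0051N$.
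\item A $1$-slot or $3$-slot, filled or not, costs at most $\log 2$, with an extra $\log \frac32$ at most if it holds a prime in $(2t,3t]$. By \eqref{explicit} and \eqref{slots}, these slots cost at most
$$ \left(\frac{2.01}{31.13} + \frac{0.67}{30.03}\right) N \log 2 + \frac{0.334}{31.8}\, N \log \frac32 \leq 0.0645N. $$
\item A filled $m$-slot with $m \geq 5$ costs at most $\log \rho_m$. The nine terms $(\log \rho_m)/m$ with $5 \leq m \leq 21$ add up to less than $0.237$. By \eqref{slots} and \eqref{tele}, these slots cost at most
$$ 2.01 \left(\frac{0.237}{28} + \frac{1}{21 \times 23.5}\right) N \leq 0.0211N. $$
\item Each unfilled slot with $m \geq 5$, and each division in Step 4, contributes at most $\log 2$. By \eqref{small} and \eqref{empty}, the total is at most $(0.22/23.5) N \log 2 \leq 0.0065N$.
\end{itemize}
The sum is at most $0.0972N$. Lemma \ref{two} now gives Theorem \ref{main}(c). \qed

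\end{document}
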